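\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SLTZ}{\mathit{SL}_2(\Z)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{The worst approximable rational numbers\\ by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Springborn showed that the rational numbers with approximation
  constant at least $\frac13$ are the Markov fractions and their
  companions, and that the constant equals $\frac13$ exactly for the
  first companions. We give a short, self-contained proof that uses
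  neither hyperbolic geometry nor continued fractions. The lower bound
  is proved for all these numbers at once, by induction on the
  denominator of the approximant. The inductive step is one change of
  basis in $\Z^2$.

  \medskip\noindent
  \emph{MSC (2020).} 11J06, 11J04\\
  \emph{Key words and phrases.} Approximation constant, Markov
  fraction, Markov equation, descent
\end{abstract}

\section{Introduction}

For a real number $z$ and a reduced fraction $y=\frac ab$ with $b>0$,
let $E(z,y)=b^2\,|z-y|$. The \emph{approximation constant} of $z$ is
\[
  C(z)\;=\;\inf_{y\in\Q\setminus\{z\}}E(z,y).
\]
If $z$ is rational with denominator $m$, all these values $E(z,y)$ are
positive integer multiples of $\frac1m$, so the infimum is a minimum.

This article gives an elementary proof of the classification of the
rational numbers with $C(z)\geq\frac13$. We know of two earlier
approaches. Flahive~\cite{Gbur} described the rational numbers with
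$C(z)>\frac13$ by their continued fractions, and Gurwood~\cite{Gurwood}
treated irrational numbers. (For these two works we rely on the account
in~\cite{Springborn}.) Springborn~\cite{Springborn} introduced Markov
fractions and their companions and proved the theorem in the form
stated below, using geodesics in the modular torus. Markov fractions
have since been related to exceptional bundles~\cite{Veselov25}, Cohn
matrices~\cite{Veselov26}, and $q$-rationals~\cite{JPT}. Those articles
quote the classification from~\cite{Springborn}.

The hard part is the inequality $C(z)\geq\frac13$ for the numbers in
the list. Springborn characterizes Markov fractions and companions
geometrically and then determines the best approximants for each of the
two types~\cite[Sections~4.1--4.7]{Springborn}. We fix the approximant
$y$ instead and let $z$ range over the whole list. Then an induction on
the denominator of $y$ is enough, and no best approximant has to be
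found. The geometric method also yields the exact values of $C$, which
are the subject of separate theorems in~\cite{Springborn} and are not
rederived here. No result from the literature is used in our proofs.

\section{Overview}

\subsection{The classification theorem}
\label{sec:statement}

Unless stated otherwise, fractions are reduced and have positive
denominators.

\paragraph{Markov fractions.}
The Markov fractions are generated level by level. Level $0$ is $\Z$.
Two consecutive members $x_1=\frac{p_1}{q_1}<x_2=\frac{p_2}{q_2}$ of a
level are called \emph{neighbors}. Level $n+1$ arises from level $n$ by
inserting between any two neighbors the number $x'=p'/q'$, where
\begin{equation}
  \label{eq:rule}
  p'=\frac{p_1q_1+p_2q_2}{d},\qquad
  q'=\frac{q_1^2+q_2^2}{d},\qquad
  d=p_2q_1-p_1q_2.
\end{equation}
This number is the mean of $x_1$ and $x_2$ with weights $q_1^2$ and
$q_2^2$, so $x_1<x'<x_2$. A \emph{Markov fraction} is a member of some
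level. For example, level $2$ meets $[0,1]$ in
$0,\frac25,\frac12,\frac35,1$.

This is the forest of~\cite[Section~2.1]{Springborn}. Springborn also
gives a definition in terms of triples, and we check in
Section~\ref{sec:coda} that the two agree.

\paragraph{Companions.}
For a Markov fraction $x=\frac pq$, let
\begin{equation}
  \label{eq:u}
  u_0=0,\qquad u_1=1,\qquad u_{k+1}=3q\,u_k-u_{k-1}.
\end{equation}
This sequence of integers is strictly increasing. Put
\[
  \gamma_k^{\pm}(x)\;=\;x\pm\frac{u_{k-1}}{q\,u_k}\qquad(k\geq1).
\]
Then $\gamma_1^\pm(x)=x$. The numbers $\gamma_k^\pm(x)$ with $k\geq2$
are the \emph{companions} of $x$, and
$\gamma_2^\pm(x)=x\pm\frac1{3q^2}$ are its \emph{first companions}.

\begin{theorem}[Classification {\cite[Theorem~2.2]{Springborn}}]
  \label{thm:main}
  Let $S$ be the set of all Markov fractions and all their companions.
  A rational number $z$ satisfies $C(z)\geq\frac13$ if and only if
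  $z\in S$. It satisfies $C(z)=\frac13$ if and only if it is a first
  companion of a Markov fraction.
\end{theorem}

The proof is completed in Section~\ref{sec:pf_main}.

\subsection{Gaps and descent}

\begin{definition}
  A \emph{gap} of a Markov fraction $x$ is one of the open intervals
  \[
    \big(\gamma_k^+(x),\,\gamma_{k+1}^+(x)\big),\qquad
    \big(\gamma_{k+1}^-(x),\,\gamma_k^-(x)\big)\qquad(k\geq1).
  \]
\end{definition}

In Section~\ref{sec:algebra} we show that the rational numbers outside
$S$ are exactly those that lie in a gap. Section~\ref{sec:dioph} uses
this in two ways. A number in a gap is so close to one of the endpoints
that its approximation constant is less than $\frac13$. An approximant
in a gap of $x$ can be replaced by one with a smaller denominator,
which approximates $x$ better than the old one approximates anything
outside the gap.

The maps $z\mapsto\pm z+n$ with $n\in\Z$ preserve denominators and
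distances. Hence they preserve $E$, each level, the set $S$, and the
family of gaps. Since $\gamma_k^-(x)=-\gamma_k^+(-x)$, it will suffice
to calculate with $\gamma_k^+$.

\begin{remark}[Sources]
  The new step is the induction in Theorem~\ref{thm:outside}, based on
  Lemma~\ref{lem:descent}. The general idea of improving an approximant
  by a modular transformation is old; compare the treatment of Markov
  forms in~\cite[Ch.~II]{Cassels} and the separation lemmas
  in~\cite[Sections~4.6, 4.7]{Springborn}.

  The statements in Section~\ref{sec:algebra} are known
  from~\cite{Springborn}, and the short estimate in
  Section~\ref{sec:pf_main} is Springborn's. So is the description of
  companions by the matrix $T$, a variant of Cohn's
  matrices~\cite{Cohn}. For Lemma~\ref{lem:neighbors} see
  also~\cite[Section~2]{Veselov25}. The linear
  recursion~\eqref{eq:mutation}, the identity~\eqref{eq:g}, and the
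  intervals $I_x$ with their covering property also occur in the theory
  of exceptional bundles on the projective
  plane~\cite{Drezet,DLP,Rudakov}. The proof of the covering property
  in~\cite{Springborn} relies on the bound $C(x)>\frac13$ for Markov
  fractions. We argue in the opposite direction, so we give a direct
  proof.
\end{remark}

\section{The algebraic point of view}
\label{sec:algebra}

The \emph{vector} of a fraction $\frac pq$ is the column vector
$(p,q)$. We use the determinant
\[
  \big[(p,q),(a,b)\big]\;=\;aq-bp,
\]
which equals $qb\,\big(\frac ab-\frac pq\big)$ if $qb\neq0$. In this
notation, the rule~\eqref{eq:rule} for $v'=(p',q')$ reads
\begin{equation}
  \label{eq:vrule}
  d\,v'=q_1v_1+q_2v_2,\qquad d=[v_1,v_2],
\end{equation}
where $v_1$ and $v_2$ are the vectors of the neighbors $x_1<x_2$.

\subsection{Neighbors and intervals}

\begin{lemma}[Neighbors]
  \label{lem:neighbors}
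  For neighbors $x_1<x_2$ in level $n$, the following hold.
  \begin{enumerate}
  \item[(i)] The vector $v'$ is integral, $\gcd(q_1,q_2)=1$,
    $\max\{q_1,q_2\}\geq2^n$, and
    \begin{equation}
      \label{eq:markov}
      q_1^2+q_2^2+d^2=3q_1q_2d.
    \end{equation}
  \item[(ii)] $q'$ divides $p'^2+1$. In particular, $p'/q'$ is reduced.
  \end{enumerate}
  Hence $q$ divides $p^2+1$ for every Markov fraction $\frac pq$.
\end{lemma}

The function
\[
  g(t)=t\,(3-t)
\]
is strictly increasing on $[0,1]$ and satisfies $g(t)\geq2t$ there. For
an integer $q\geq1$, let $\delta_q\in(0,\frac12)$ be the solution of
$g(\delta_q)=1/q^2$, that is,
\[
  \delta_q=\frac{3q-\sqrt{9q^2-4}}{2q}.
\]
It is irrational, because $(3q-1)^2<9q^2-4<(3q)^2$.

\begin{lemma}[Intervals]
  \label{lem:intervals}
  The open intervals $I_x=(x-\delta_q,\,x+\delta_q)$ around the Markov
  fractions $x=\frac pq$ are pairwise disjoint, and their union
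  contains~$\Q$.
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:neighbors} (Neighbors)}

In level $0$ we have $q_1=q_2=d=1$, so (i) holds. Assuming (i) for
$x_1,x_2$, we prove (ii) for this pair and (i) for the pairs $x_1,x'$
and $x',x_2$.

Equations~\eqref{eq:vrule} and~\eqref{eq:markov} give
\begin{equation}
  \label{eq:vieta}
  [v_1,v']=q_2,\qquad [v',v_2]=q_1,\qquad
  dq'=q_1^2+q_2^2,\qquad d+q'=3q_1q_2.
\end{equation}
By the third equation, $q'$ is coprime to $q_1$ and to $q_2$. By the
first two, $p'q_1\equiv q_2$ and $p'q_2\equiv-q_1$ modulo $q'$. So $q'$
divides $(p'^2+1)\,q_1$, and (ii) follows.

Thus $v'$ is the vector of $x'$, and the two new pairs have
determinants $q_2$ and $q_1$. For both of them, \eqref{eq:markov} says
$q_1^2+q_2^2+q'^2=3q_1q_2q'$, which follows from the last two equations
in~\eqref{eq:vieta}. By~\eqref{eq:vrule} and $d+q'=3q_1q_2$, the
vectors to be inserted next are
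\begin{equation}
  \label{eq:mutation}
  \frac{q_1v_1+q'v'}{q_2}=3q_1v'-v_2,\qquad
  \frac{q'v'+q_2v_2}{q_1}=3q_2v'-v_1,
\end{equation}
and these are integral. Finally, $d=q_1q_2(x_2-x_1)\leq q_1q_2$, so
$q'\geq2q_1q_2\geq2^{n+1}$.\qed

\subsubsection{Proof of Lemma~\ref{lem:intervals} (Intervals)}

Dividing~\eqref{eq:markov} by $q_1^2q_2^2$, we find that neighbors
satisfy
\begin{equation}
  \label{eq:g}
  g(x_2-x_1)=\frac1{q_1^2}+\frac1{q_2^2}.
\end{equation}
The right-hand side is
$g(\delta_{q_1})+g(\delta_{q_2})>g(\delta_{q_1}+\delta_{q_2})$. Hence
$x_2-x_1>\delta_{q_1}+\delta_{q_2}$, and $I_{x_1}$ lies to the left of
$I_{x_2}$. Any two Markov fractions belong to a common level, where they
are joined by a finite increasing chain of neighbors. So their
intervals are disjoint.

Now let $y=\frac ab$ be rational and not a Markov fraction. Choose $n$
with $2^n\geq b^2$. In level $n$, the number $y$ lies between two
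neighbors. Call their denominators $q$ and $Q$, where $q\leq Q$ and
hence $Q\geq b^2$. Let $x$ be the neighbor with denominator $q$. Then
$t=|y-x|$ is a positive integer multiple of $\frac1{bq}$,
and~\eqref{eq:g} gives
\[
  \frac2{bq}\;\leq\;2t\;\leq\;g(t)\;<\;\frac1{q^2}+\frac1{Q^2}
  \;\leq\;\frac2{q^2}.
\]
Therefore $q<b$, so $Q>bq$ and
\[
  g(t)<\frac1{q^2}+\frac1{(bq)^2}.
\]
But $g(t)$ and $1/q^2$ are both integer multiples of $1/(bq)^2$. It
follows that $g(t)\leq1/q^2$, that is, $t\leq\delta_q$. Since
$\delta_q$ is irrational, $y\in I_x$.\qed

\subsection{Companions and gaps}
\label{sec:companions}

Fix a Markov fraction $x=\frac pq$ and write $\gamma_k=\gamma_k^+(x)$.
Put $u_{-1}=-1$, in accordance with~\eqref{eq:u}, and define
\[
  w_k=u_k\begin{pmatrix}p\\q\end{pmatrix}
  +u_{k-1}\begin{pmatrix}1\\0\end{pmatrix}\quad(k\geq0),
  \qquad
  T=\begin{pmatrix}-p&3p+\frac{p^2+1}{q}\\-q&3q+p\end{pmatrix}.
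\]
Thus $w_0=(-1,0)$ and $w_1=(p,q)$.

\begin{lemma}[Companions]
  \label{lem:companions}
  The matrix $T$ lies in $\SLTZ$. For $k\geq0$ we have $Tw_k=w_{k+1}$,
  $[w_k,w_{k+1}]=q$, and
  \begin{equation}
    \label{eq:conserved}
    u_k^2+u_{k+1}^2=3q\,u_ku_{k+1}+1.
  \end{equation}
  For $k\geq1$, the number $\gamma_k$ has vector $w_k$, hence
  denominator $qu_k$, and
  \begin{equation}
    \label{eq:length}
    \gamma_{k+1}-\gamma_k=\frac1{q\,u_ku_{k+1}}.
  \end{equation}
  The sequence $(\gamma_k)$ increases from $x$ to the limit
  $x+\delta_q$.
\end{lemma}

\begin{proof}
  The matrix $T$ has determinant $1$ and is integral by
  Lemma~\ref{lem:neighbors}. It maps $(1,0)$ to $-(p,q)$ and $(p,q)$ to
  $3q\,(p,q)+(1,0)$, so $Tw_k=w_{k+1}$ by~\eqref{eq:u}. Hence every
  $w_k$ has coprime entries, and $[w_k,w_{k+1}]=[w_0,w_1]=q$. This
  gives~\eqref{eq:length}. Written out, it says
  $u_k^2-u_{k-1}u_{k+1}=1$, which is~\eqref{eq:conserved}
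  by~\eqref{eq:u}. Dividing~\eqref{eq:conserved} by $(qu_{k+1})^2$
  yields
  \[
    g(\gamma_{k+1}-x)=\frac1{q^2}-\frac1{(qu_{k+1})^2}.
  \]
  Since $0\leq\gamma_{k+1}-x<1$ and $u_k\to\infty$, the limit is
  $x+\delta_q$.
\end{proof}

So $I_x$ is the disjoint union of the gaps of $x$ and the set
consisting of $x$ and its companions. With Lemma~\ref{lem:intervals},
this proves:

\begin{corollary}[Gaps]
  \label{cor:gaps}
  A rational number belongs to $S$ if and only if it lies in no gap.
\end{corollary}

\section{The Diophantine point of view}
\label{sec:dioph}

\subsection{Approximating numbers outside the gaps}

\begin{lemma}[Descent]
  \label{lem:descent}
  Let $y$ be a rational number in a gap $J$ of the Markov fraction $x$.
  Then there is a rational number $y^*\neq x$ with smaller denominator
  than $y$ such that
  \[
    E(z,y)>E(x,y^*)\qquad\text{for all }z\in\R\setminus J.
  \]
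\end{lemma}

\begin{example}
  The number $y=\frac7{17}$ lies in the gap $(\frac25,\frac{31}{75})$
  of $x=\frac25$. At the endpoints, $E(z,y)$ takes the values
  $\frac{17}5$ and $\frac{34}{75}$. The proof below produces
  $y^*=\frac01$, with $E(x,y^*)=\frac25$.
\end{example}

\begin{theorem}[Lower bound]
  \label{thm:outside}
  If $z\in\R$ lies in no gap, then $E(z,y)\geq\frac13$ for every
  rational $y\neq z$. Equality holds if and only if $y$ is a Markov
  fraction and $z$ is one of its first companions.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:descent} (Descent)}

By symmetry we may assume $J=(\gamma_k,\gamma_{k+1})$, in the notation
of Section~\ref{sec:companions}. Let $b_k=qu_k$, and expand the vector
$v=(a,b)$ of $y$ as
\[
  v=\alpha\,w_k+\beta\,w_{k+1}\qquad(\alpha,\beta\in\Q).
\]
Taking determinants with $w_k$ and $w_{k+1}$ gives
\[
  q\beta=b\,b_k\,(y-\gamma_k),\qquad
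  q\alpha=b\,b_{k+1}\,(\gamma_{k+1}-y),
\]
so $\alpha,\beta>0$. Since $b=\alpha b_k+\beta b_{k+1}$, it follows that
\[
  E(\gamma_k,y)=q\beta\,\frac b{b_k}>q\alpha\beta,\qquad
  E(\gamma_{k+1},y)=q\alpha\,\frac b{b_{k+1}}>q\alpha\beta.
\]
Every $z\notin J$ is at least as far from $y$ as one of the endpoints
of $J$, so $E(z,y)>q\alpha\beta$.

On the other hand, because $T\in\SLTZ$, the vector
\[
  T^{-k}v\;=\;\alpha\,w_0+\beta\,w_1\;=\;(\beta p-\alpha,\;\beta q)
\]
has coprime integer entries. It is therefore the vector of
$y^*=x-\frac{\alpha}{\beta q}\neq x$. The denominator of $y^*$ is
$\beta q\leq\beta b_{k+1}<b$, and
\[
  E(x,y^*)=(\beta q)^2\cdot\frac{\alpha}{\beta q}=q\alpha\beta.
\]
This proves the lemma.\qed

\subsection{Proof of Theorem~\ref{thm:outside} (Lower bound)}

We use strong induction on the denominator of $y$, for all $z$
simultaneously.

\paragraph{Case 1: $y\in S$.}
By symmetry we may assume $y=\gamma_k^+(x)$ with $x=\frac pq$ a Markov
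fraction and $k\geq1$. There is a gap on either side of $y$.
By~\eqref{eq:length}, the one on the right has length
$1/(qu_ku_{k+1})$. The one on the left has the same length if $k=1$ and
is longer if $k\geq2$. Since $z\neq y$ lies in neither,
\[
  E(z,y)\;\geq\;\frac{(qu_k)^2}{q\,u_ku_{k+1}}
  \;=\;\frac{q\,u_k}{u_{k+1}}
  \;\overset{\eqref{eq:u}}{=}\;
  \frac13\Big(1+\frac{u_{k-1}}{u_{k+1}}\Big)\;\geq\;\frac13.
\]
Equality requires $k=1$, so that $y=x$ is a Markov fraction. For a
Markov fraction $y=\frac pq$, the equation $E(z,y)=\frac13$ means
$z=y\pm\frac1{3q^2}=\gamma_2^\pm(y)$.

\paragraph{Case 2: $y\notin S$.}
By Corollary~\ref{cor:gaps}, $y$ lies in a gap of some Markov fraction
$x$, while $x$ itself lies in no gap. So the induction hypothesis
applies to $x$ and the number $y^*$ of Lemma~\ref{lem:descent}, and we
obtain $E(z,y)>E(x,y^*)\geq\frac13$.\qed

\subsection{Proof of Theorem~\ref{thm:main} (Classification)}
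\label{sec:pf_main}

If $z\in S$, then $z$ lies in no gap by Corollary~\ref{cor:gaps}, and
Theorem~\ref{thm:outside} gives $C(z)\geq\frac13$. As $z$ is rational,
the infimum $C(z)$ is attained. So the same theorem shows that
$C(z)=\frac13$ exactly if $z$ is a first companion.

If $z\in\Q\setminus S$, then $z$ lies in a gap, and by symmetry we may
assume $\gamma_k<z<\gamma_{k+1}$. If $C(z)$ were at least $\frac13$, we
would have
\[
  \frac1{q\,u_ku_{k+1}}
  \;\overset{\eqref{eq:length}}{=}\;(z-\gamma_k)+(\gamma_{k+1}-z)
  \;\geq\;\frac1{3q^2u_k^2}+\frac1{3q^2u_{k+1}^2}.
\]
This says $3q\,u_ku_{k+1}\geq u_k^2+u_{k+1}^2$, which
contradicts~\eqref{eq:conserved}.\qed

\begin{remark}[Irrational numbers]
  Neither Theorem~\ref{thm:outside} nor the last estimate requires $z$
  to be rational. So $\{z\in\R: C(z)\geq\frac13\}$ is the complement of
  the union of all gaps. In particular, an irrational number $z$
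  satisfies $C(z)\geq\frac13$ if and only if it lies in none of the
  intervals $I_x$ (compare~\cite{Gurwood}).
\end{remark}

\section{Coda: Rational Markov triples}
\label{sec:coda}

In~\cite[Definition~3.1]{Springborn}, Markov fractions are defined as
the members of \emph{rational Markov triples}. These are the triples of
numbers $x_i=p_i/q_i$ given by integer vectors $v_i=(p_i,q_i)$ with
$q_i>0$ and
\begin{equation}
  \label{eq:triple}
  q_1^2+q_2^2+q_3^2=3q_1q_2q_3,\qquad
  [v_1,v_2]=q_3,\qquad [v_2,v_3]=q_1.
\end{equation}
Here the fractions are not assumed to be reduced. The following lemma
shows that Theorem~\ref{thm:main} holds with either definition. As
in~\cite[Section~3.2]{Springborn}, the argument is Markov's descent to
the root of the tree.

\begin{lemma}[Equivalence of the definitions]
  A number is a Markov fraction in the sense of
  Section~\ref{sec:statement} if and only if it is a member of a
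  rational Markov triple.
\end{lemma}

\begin{proof}
  Every Markov fraction has a neighbor. By~\eqref{eq:vieta}, two
  neighbors and the fraction inserted between them form a rational
  Markov triple.

  Conversely, suppose $(v_1,v_2,v_3)$ satisfies~\eqref{eq:triple}, and
  let $d=[v_1,v_3]$. The identity
  $[v_1,v_3]\,v_2=[v_2,v_3]\,v_1+[v_1,v_2]\,v_3$, valid for any three
  vectors in the plane, becomes
  \begin{equation}
    \label{eq:middle}
    d\,v_2=q_1v_1+q_3v_3.
  \end{equation}
  In particular $dq_2=q_1^2+q_3^2$. So $d>0$, the polynomial
  \[
    f(t)=t^2-3q_1q_3\,t+q_1^2+q_3^2
  \]
  has the roots $q_2$ and $d$, and $d+q_2=3q_1q_3$. It follows that
  $\big(v_2,v_3,(p_1+3q_1,q_1)\big)$ also satisfies~\eqref{eq:triple}.
  This operation permutes the denominators cyclically and changes one
  member by an integer, so we may assume $q_2\geq q_1,q_3$. If $q_2=1$,
  all members are integers.

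  For $q_2>1$, we prove by induction on $q_2$ that $v_1$ and $v_3$ are
  the vectors of neighbors. By~\eqref{eq:middle} and
  Lemma~\ref{lem:neighbors}, $v_2$ is then the vector of the Markov
  fraction inserted between them.

  If $q_1=q_3=1$, then $q_2=2$ and $d=1$, so $x_1$ and $x_3$ are
  consecutive integers. Otherwise, after passing to $(-x_3,-x_2,-x_1)$
  if necessary, we have $q_1\leq q_3$ and $q_3\geq2$. Then
  $f(q_3)=q_1^2-(3q_1-2)\,q_3^2<0$, so $d<q_3<q_2$. The vector
  $v_0=3q_1v_3-v_2$ has second entry $d$, and $[v_3,v_0]=q_1$. Thus
  $(v_1,v_3,v_0)$ satisfies~\eqref{eq:triple}, with its largest
  denominator $q_3$ in the middle. By induction, $v_1$ and $v_0$ are
  the vectors of neighbors, and $v_3$ is inserted between them. Hence
  $v_1$ and $v_3$ are the vectors of neighbors in the next level.
\end{proof}

\end{document}
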